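\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathbb F_2}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Ppoly}{\mathrm{P/poly}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\title{Optimal Exponents for Approximating Independent Set\\
and Chromatic Number with Preprocessing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the independent set problem with preprocessing, an $n$-vertex graph $G$ is
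known in advance, and unlimited time may be spent on preparing polynomially many
bits of advice about it. Afterwards a set $W$ of vertices arrives, and a large
independent set of $G[W]$ has to be found in polynomial time. Feige and Jozeph
[ICALP'14] achieved ratio $O(\sqrt n)$ in this model, although ratio
$n^{1-\epsilon}$ is NP-hard without preprocessing. This raises two questions:
whether the square root is optimal, and whether a similar saving is possible in
terms of the maximum degree $\Delta$.

We answer both, assuming $\NP\not\subseteq\Ppoly$. First, no algorithm with
preprocessing achieves ratio $n^{1/2-\epsilon}$, either for the independence
number or for the chromatic number of $G[W]$. The exponent $1/2$ is optimal for
both problems. Second, for every large constant $\Delta$, the independence number
remains hard to approximate within
$\Delta/2^{O(\sqrt{\log\Delta\log\log\Delta})}$. Thus preprocessing halves the
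exponent of $n$ and leaves the exponent of $\Delta$ unchanged. The second result
uses a linear test whose consistency checks only compare matrices with a
difference of low rank. Its analysis rests on a mixing inequality for the rank
metric over $\F$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the \emph{Maximum Independent Set} problem, the input is an $n$-vertex graph,
and the task is to find as many pairwise non-adjacent vertices as possible. The
problem is NP-hard to approximate within $n^{1-\epsilon}$, and so is the
chromatic number~\cite{Has99,FK98,Zuc07}. In graphs of maximum degree $\Delta$,
the greedy algorithm has ratio at most $\Delta+1$, and this is nearly optimal.
Trevisan~\cite{Tre01} proved hardness within $\Delta/2^{O(\sqrt{\log\Delta})}$,
Chan~\cite{Cha16} improved it to $\Omega(\Delta/\log^4\Delta)$, and Austrin, Khot
and Safra~\cite{AKS11} derived $\Omega(\Delta/\log^2\Delta)$ from Unique Games.

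All these reductions write the hard instance into the edges. Often, however, the
edges describe permanent conflicts, and only the vertex weights, or the set $W$
of available vertices, change from one instance to the next. One can then afford
to \emph{preprocess} the graph. Hardness in the presence of preprocessing was
first studied for codes and lattices~\cite{BN90,FM04}. For constraint
satisfaction, Feige and Jozeph~\cite{FJ12} introduced \emph{universal factor
graphs}, in which only the signs of the literals depend on the instance. Austrin,
Brown-Cohen and H\aa stad~\cite{ABH25} then showed that many optimal
inapproximability results, including that for Max-3-Lin, survive this
restriction.

Independent set behaves differently. In their work on demand queries, Feige and
Jozeph~\cite{FJ14} showed that preprocessing brings the ratio down to
$O(\sqrt n)$. Bazzi, Fiorini, Pokutta and Svensson~\cite[Section~5]{BFPS15}
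turned this algorithm into a linear program of size $O(n)$. Feige and Jozeph also
proved that the help given by preprocessing is limited unless
$\NP\subseteq\Ppoly$. To our knowledge, no lower bound matching $\sqrt n$ has
appeared, and the optimal exponent of $\Delta$ has not been determined either.

In this paper we determine both exponents, assuming $\NP\not\subseteq\Ppoly$. For
general graphs we rule out ratio $n^{1/2-\epsilon}$ (Theorem~\ref{thm:general}).
More precisely, we construct a fixed graph $G$ for which it is hard to tell
whether a given set $W$ of at least $\sqrt n$ vertices can be colored with
$n^\epsilon$ colors or contains no independent set of more than $n^\epsilon$
vertices. This settles the exponent for the chromatic number as well. For graphs
of maximum degree $\Delta$ we rule out ratio
\[
\Delta\big/2^{C\sqrt{\log\Delta\log\log\Delta}}=\Delta^{1-o(1)},
\]
where $C$ is an absolute constant (Theorem~\ref{thm:degree}). In particular,
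there is no analogue of the Feige--Jozeph algorithm with ratio $O(\sqrt\Delta)$.
The bounds are compared in Table~\ref{tab:comparison}.

The two results differ in difficulty. The independent set half of the first one
can also be obtained by applying a randomized graph product to the universal
version of Chan's theorem in~\cite{ABH25}. For bounded degree, the usual
reductions stop at $\sqrt\Delta$, because the fixed graph has to carry edges for
all instances at once. Our main technical contribution is a way around this loss.
We keep only those consistency checks that compare two questions reading almost
the same linear information about the instance, and we prove that these few
checks are sufficient.

The remaining ingredients come from earlier work. Our test is the graph test of
Samorodnitsky and Trevisan~\cite{ST00}, applied to Hadamard codes over linear
equations as in Khot~\cite{Kho01}, and analyzed as by H\aa stad and
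Wigderson~\cite{HW03}. We use a version of the covering property of smooth
parallel repetition~\cite{KS06,KMS17}. The passage from tests to graphs follows
\cite{FGLSS96}, with sparsification as in~\cite{Tre01}, randomized products as
in~\cite{BS92}, and covering by random proofs as in~\cite{FK98}. Apart from
standard probabilistic and Fourier-analytic facts, the only results used without
proof are Theorems~\ref{thm:abh} and~\ref{thm:raz}.

\begin{table}[t]
\centering\small
\begin{tabular}{c|c|c|c}
Work & Preprocessing & Problem & Ratio\\ \hline
\cite{Has99,FK98,Zuc07} & no & $\alpha$, $\chi$ & hard within $n^{1-\epsilon}$\\
\cite{FJ14}; Lemma~\ref{lem:upper} & yes & $\alpha$; $\chi$ & algorithm with $O(\sqrt n)$\\
This paper & yes & $\alpha$, $\chi$ & hard within $n^{1/2-\epsilon}$\\ \hline
greedy & no & $\alpha$, degree $\Delta$ & algorithm with $\Delta+1$\\
\cite{Cha16} & no & $\alpha$, degree $\Delta$ & hard within $\Omega(\Delta/\log^4\Delta)$\\
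This paper & yes & $\alpha$, degree $\Delta$ & hard within
$\Delta/2^{O(\sqrt{\log\Delta\log\log\Delta})}$
\end{tabular}
\caption{Approximability with and without preprocessing.}
\label{tab:comparison}
\end{table}

\section{Preliminaries}\label{sec:prelim}

We write $\alpha(G)$ and $\chi(G)$ for the independence number and the chromatic
number of $G$, and $G[W]$ for the subgraph induced by $W$. Logarithms are binary.
Expectations are uniform unless a distribution is specified, and a \emph{density}
is always taken relative to the uniform distribution. For $F:\F^d\to\mathbb R$ we
put $\widehat F(\beta)=\E_yF(y)(-1)^{\ip{\beta,y}}$.

We use two Chernoff bounds. A binomial random variable with mean $\mu$ is at most
$\mu/2$ with probability at most $e^{-\mu/8}$. For $b\ge 6\mu$, it is at least
$b$ with probability at most $2^{-b}$.

\subsection{Algorithms with Preprocessing}

\begin{definition}
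An \emph{algorithm with preprocessing} consists of an arbitrary map from
$n$-vertex graphs $G$ to advice strings of length $n^{O(1)}$, together with a
polynomial-time algorithm that receives $G$, its advice, and a query
$W\subseteq V(G)$.
\end{definition}

Our lower bounds apply even if the algorithm only has to estimate $\alpha(G[W])$
or $\chi(G[W])$. A query is a $0/1$ weight function, so the bounds also apply to
weighted independent set. We recall the upper bound, which for independent set is
due to Feige and Jozeph~\cite{FJ14}.

\begin{lemma}\label{lem:upper}
With preprocessing, both $\alpha(G[W])$ and $\chi(G[W])$ can be approximated
within $2\sqrt n+1$.
\end{lemma}

\begin{proof}
For $j=1,\ldots,\lceil\sqrt n\rceil$, store a maximum independent set $I_j$ of
$G-(I_1\cup\dots\cup I_{j-1})$. Let $R$ be the set of remaining vertices. Each
$I_j$ has size at least $\alpha(G[R])$, so $\alpha(G[R])\le\sqrt n$. Let
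$W\neq\emptyset$. Then $\alpha(G[W])\le\sum_j|I_j\cap W|+\sqrt n$, so it suffices
to output the largest set $I_j\cap W$, or one vertex of $W$ if all these sets are
empty. For coloring, use one color for each $I_j$ and one for each vertex of
$W\cap R$, and note that $|W\cap R|\le\sqrt n\,\chi(G[W])$.
\end{proof}

\subsection{Universal Factor Graphs}

A \emph{3-Lin system} consists of a multiset $\cE$ of triples
$e=(e_1,e_2,e_3)\in[N]^3$ and a vector $z\in\F^{\cE}$. Its equations are
$x_{e_1}+x_{e_2}+x_{e_3}=z_e$ for $e\in\cE$. Its \emph{value} is the largest
fraction of equations satisfied by one assignment $x\in\F^N$. Fixed weights on
the equations are represented by repetition.

\begin{theorem}[Austrin, Brown-Cohen and H\aa stad~\cite{ABH25}]\label{thm:abh}
For every $\eta>0$ there is a polynomial-time reduction from 3SAT to 3-Lin
systems $(\cE,z)$ in which $N$ and $\cE$ depend only on the length of the
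formula. Satisfiable formulas give value at least $1-\eta$, and unsatisfiable
formulas give value at most $1/2+\eta$.
\end{theorem}

The \emph{equation game} of a system is played as follows. The verifier picks
$e\in\cE$ and $\sigma\in[3]$ uniformly. The first prover receives $e$ and returns
three bits with sum $z_e$. The second prover receives the variable $e_\sigma$ and
returns one bit. They win if this bit equals the $\sigma$-th bit of the first
prover. The second prover's strategy is an assignment. Hence, if the system has
value at most $3/4$, the provers win with probability at most $11/12$. The
parallel repetition theorem gives the following.

\begin{theorem}[Raz~\cite{Raz98}]\label{thm:raz}
There is an absolute constant $c_0<1$ such that, for every system of value at
most $3/4$ and every $s\ge1$, the provers win $s$ parallel independent copies of
the equation game with probability at most $c_0^s$.
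\end{theorem}

Shared randomness does not increase this probability.

\subsection{The Covering Property}

Let $K=sB$, and split $[K]$ into $s$ blocks of size $B$. A \emph{random
transversal} $J\subseteq[K]$ contains one uniform element of each block, chosen
independently. The next lemma says that changing the distribution on $J$ is
barely noticeable when $B$ is large.

\begin{lemma}\label{lem:cover}
Let $\Sigma$ be a finite set, let $\lambda\le L$ be a probability density on
$\Sigma$, and let $F:\Sigma^K\to[0,1]$. Let $F_J$ be the mean of $F$ when the
coordinates are independent, have density $\lambda$ in $J$, and are uniform
outside $J$. Then
\[
\E_J\big|F_J-\E F\big|\le s\sqrt{L/B}.
\]
\end{lemma}

\begin{proof}
We change one block at a time. Fix the elements of $J$ in the earlier blocks, and
average $F$ over all coordinates outside the current block, using $\lambda$ at
those elements. This gives $\widetilde F:\Sigma^B\to[0,1]$. Let $\widetilde F_c$
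be the conditional expectation of $\widetilde F$ given coordinate $c$. The
functions $\widetilde F_c-\E\widetilde F$ are the orthogonal projections of
$\widetilde F$ onto mutually orthogonal subspaces, so
$\sum_c\mathrm{Var}(\widetilde F_c)\le1$. Using $\lambda$ at coordinate $c$
changes the mean by
\[
\big|\E\lambda\cdot(\widetilde F_c-\E\widetilde F)\big|
\le\sqrt{L\cdot\mathrm{Var}(\widetilde F_c)},
\]
since $\E\lambda^2\le L$. The average of this bound over $c$ is at most
$\sqrt{L/B}$. Summing over the $s$ blocks proves the lemma.
\end{proof}

\section{Overview of the Proof}\label{sec:overview}

This section is motivation only; the proofs begin in Section~\ref{sec:noise}.

\paragraph{Informal discussion.}
The reduction of~\cite{FGLSS96} has one vertex for each question of a test and
each accepted answer, and it joins contradictory answers. To obtain a fixed
graph, we include \emph{all} answers and let $W$ select the accepted ones.
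Suppose that acceptance depends on $t$ bits of information about the instance.
Then each question comes in $2^t$ \emph{versions}, and $W$ keeps one of them. A
stored solution for an unrelated instance typically has the right version on a
$2^{-t}$ fraction of the questions, so the best gap we can hope for is about
$2^t$.

A gap of $2^t$ needs at least $2^t$ questions, hence $2^{2t}$ vertices. This
explains the threshold $\sqrt n$. The same loss appears in the degree. Each
question must be compared with about $2^t$ others, and each of those has $2^t$
versions. So the degree of $G$ is about $2^{2t}$, although the degree of $G[W]$
is only about $2^t$.

To avoid this loss, we compare two questions only if their versions almost
determine each other. In our test, the version of a question is $Mz_U$. Here $U$
is a tuple of equations, $z_U$ lists their right-hand sides, and $M$ is a random
matrix with $t$ rows. If $M+M'$ has rank $\rho$, then only $2^\rho$ values of
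$M'z_U$ are compatible with a given value of $Mz_U$, whatever the instance is.
With $\rho=o(t)$, the degree drops to $2^{t+o(t)}$.

The price is that almost all consistency checks are gone. A cheating prover could
answer $0$ on one set of matrices and $1$ on another, with no difference of low
rank between the two sets. We must exclude this for sets of density about
$2^{-t}$. An eigenvalue bound only handles densities above about $2^{-\rho}$,
which is far from enough.

\paragraph{The steps of the proof.}
In Section~\ref{sec:noise} we construct a random matrix $Z$ of rank
$O(\sqrt{t\log t})$ with the following property. For any two sets of density at
least $2^{-2t}$, the pair $(M,M+Z)$ goes from the first set to the second almost
as often as an independent pair does.

In Section~\ref{sec:reduction} we define the test and its consistency checks. If
a partial choice of answers rarely fails a check, the property of $Z$ implies
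that most of these answers follow a majority vote. Fourier analysis turns the
majority vote into a strategy for the repeated equation game. Sampling the checks
then gives the bounded-degree graph, and sampling tuples of questions gives the
graph for the bound $n^{1/2-\epsilon}$.

\section{Construction of Low-Rank Noise}\label{sec:noise}

Throughout this section, $t$ is a sufficiently large integer and
\[
r=\big\lceil\sqrt{t\log t}\,\big\rceil,\qquad d=\lceil64t/r\rceil .
\]

We start with matrices that have only $3t$ columns. Let $R\subseteq\F^t$ be the
span of $r$ independent uniform vectors. Given $R$ and a set $I\subseteq[3t]$,
let $Y_I\in\F^{t\times3t}$ have independent columns. A column is uniform in
$\F^t$ if its index is in $I$, and uniform in $R$ otherwise. Finally, let $Y=Y_I$
for a uniformly random set $I$ of size at most $d$. Then $Y$ has rank at most
$r+d$.

\begin{lemma}\label{lem:small}
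Let $F,F':\F^{t\times3t}\to[0,1]$ have means at least $2^{-2t-1}$, and let $A$ be
uniform and independent of $Y$. Then
\[
\E F(A)F'(A+Y)\ \ge\ \frac{\E F\cdot\E F'}{2(3t+1)^d}.
\]
\end{lemma}

\begin{proof}
Put $p=F/\E F$ and $p'=F'/\E F'$. These are densities bounded by $2^{2t+1}$. We
couple them column by column, in the manner of Marton~\cite{Mar96}. Let $p_j$ be
the conditional density of column $j$ under $p$, given the earlier columns, so
that $p(A)=\prod_jp_j(A_j)$. Call column $j$ of $A$ \emph{heavy} if
$p_j(A_j)>2^{r/2}$. Use the same terms for $p'$.

\begin{claim}\label{cl:heavy}
A matrix with density $p$ has at most $8t/r$ heavy columns in expectation. The
same holds for $p'$.
\end{claim}

\begin{proof}[Proof of the claim]
We have $\sum_j\log p_j(A_j)\le2t+1$. Since $a\log(1/a)<0.54$ for $0<a\le1$, the
negative part of each summand has expectation less than $0.54$. So the positive
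parts have expected sum at most $2t+1+1.62t\le4t$. Each heavy column contributes
more than $r/2$ to this sum.
\end{proof}

We now describe a random process that either aborts or outputs a triple
$(I,A,A')$. It first samples $R$ and sets $I=\emptyset$. Define
\[
\kappa(x,x')=\frac{2^t}{|R|}\,\one[x+x'\in R].
\]
Suppose that the first $j-1$ columns of $A$ and $A'$ have been chosen. Let
$a=p_j\cdot\one[p_j\le2^{r/2}]$, let $\lambda=\E a\le1$, and let $\bar a(x)$ be
the average of $a$ over $x+R$. Define $a'$, $\lambda'$ and $\bar a'$ from $p'_j$
in the same way, and put
\[
\theta(x)=\min\{1,\lambda/\bar a(x)\}\cdot\min\{1,\lambda'/\bar a'(x)\},
\]
where a factor with denominator zero is read as $1$. The function $\theta$ is
constant on the cosets of $R$. The process chooses $(A_j,A'_j)=(x,x')$ by one of
two kinds of steps, with the following densities on $\F^t\times\F^t$.
\begin{itemize}
\item[(S1)] With density $p_j(x)p'_j(x')-a(x)a'(x')$, it chooses $(x,x')$ and
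adds $j$ to $I$.
\item[(S2)] With density $a(x)a'(x')\kappa(x,x')\theta(x)$, it chooses $(x,x')$
and leaves $I$ unchanged.
\end{itemize}
With the remaining probability it aborts.

Averaging (S1) over $x'$ gives $p_j(x)-\lambda'a(x)$. Averaging (S2) over $x'$
gives $a(x)\bar a'(x)\theta(x)\le\lambda'a(x)$. So the total mass is at most $1$,
and the density of $x$ is at most $p_j(x)$. Symmetrically, the density of $x'$ is
at most $p'_j(x')$. Induction on $j$ gives the following \emph{domination}. The
probability of completing $j$ steps with given values of $R,A_1,\ldots,A_j$ is at
most the probability of these values when $A$ has density $p$ and is independent
of $R$. The same holds for $A'$ and $p'$.

\begin{claim}\label{cl:abort}
The process aborts with probability at most $1/4$.
\end{claim}

\begin{proof}[Proof of the claim]
Step (S1) has mass $1-\lambda\lambda'$. Step (S2) has mass
\[
\E\big[\min\{\bar a,\lambda\}\min\{\bar a',\lambda'\}\big]
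\ \ge\ \lambda\lambda'-\E|\bar a-\lambda|-\E|\bar a'-\lambda'|.
\]
So step $j$ aborts with conditional probability at most
$\E|\bar a-\lambda|+\E|\bar a'-\lambda'|$. The first term depends only on $R$ and
the earlier columns of $A$. By domination, we may bound its expectation with $R$
independent of those columns. For fixed $a$, Parseval's identity gives
\[
\E_R\E_x(\bar a(x)-\lambda)^2
=\sum_{\beta\ne0}\widehat a(\beta)^2\Pr[\beta\perp R]
\le2^{-r}\E a^2\le2^{-r/2}.
\]
Hence the first term contributes at most $2^{-r/4}$, and so does the second. The
total over all steps is at most $6t\cdot2^{-r/4}\le1/4$.
\end{proof}

In a step (S1), at least one of the two new columns is heavy. By domination,
Claim~\ref{cl:heavy} and Markov's inequality, the process finishes with $|I|>d$
with probability at most $16t/(rd)\le1/4$. By Claim~\ref{cl:abort}, it therefore
finishes with $|I|\le d$ with probability at least $1/2$.

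On the other hand, fix $R$ and $I$. By (S1) and (S2), the density with which the
process outputs $(I,A,A')$ is at most
\[
p(A)\,p'(A')\prod_{j\notin I}\kappa(A_j,A'_j).
\]
The product over $j\notin I$ is exactly the density of the pair $(A,A+Y_I)$ for
uniform $A$. Averaging over $R$, we obtain
\[
\sum_{|I|\le d}\E\,p(A)\,p'(A+Y_I)\ \ge\ \frac12 .
\]
The sum has at most $(3t+1)^d$ terms, and the lemma follows.
\end{proof}

Our application needs far more than $3t$ columns. We reduce to
Lemma~\ref{lem:small} by a random linear substitution. Let
\begin{equation}\label{eq:rho}
\rho=\max\big\{r+d,\ \lceil4+d\log(3t+1)\rceil\big\}=\Theta\big(\sqrt{t\log t}\big).
\end{equation}

\begin{theorem}\label{thm:mix}
For every $\ell\ge1$ there is a random matrix $Z\in\F^{t\times\ell}$, always of
rank at most $\rho$, with the following property. If
$F,F':\F^{t\times\ell}\to[0,1]$ have means at least $2^{-2t}$, and $M$ is uniform
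and independent of $Z$, then
\[
\E F(M)F'(M+Z)\ \ge\ 2^{-\rho}\,\E F\cdot\E F'.
\]
\end{theorem}

\begin{proof}
Let $Z=Y\Lambda$, where $\Lambda\in\F^{3t\times\ell}$ is uniform and independent
of $Y$. Take a uniform $M_0\in\F^{t\times\ell}$, and for $A\in\F^{t\times3t}$
define
\[
\widetilde F(A)=F(M_0+A\Lambda),\qquad\widetilde F'(A)=F'(M_0+A\Lambda).
\]
Then
\[
\E_A\widetilde F(A)=\sum_{Q:\,Q\Lambda^{\mathsf T}=0}\widehat F(Q)(-1)^{\ip{Q,M_0}}.
\]
A matrix $Q\neq0$ satisfies $Q\Lambda^{\mathsf T}=0$ with probability at most
$2^{-3t}$. So, as a function of $(M_0,\Lambda)$, this quantity has mean $\E F$
and variance at most $2^{-3t}\E F^2\le2^{-3t}\E F$. By Chebyshev's inequality, it
is below $\frac12\E F$ with probability at most $4\cdot2^{-t}\le1/4$. The same
holds for $F'$.

Thus, with probability at least $1/2$, both functions keep half of their means,
and Lemma~\ref{lem:small} applies to them. The pair
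$(M_0+A\Lambda,\,M_0+(A+Y)\Lambda)$ is distributed as $(M,M+Z)$. Therefore
\[
\E F(M)F'(M+Z)\ \ge\ \frac12\cdot\frac14\cdot
\frac{\E F\cdot\E F'}{2(3t+1)^d}\ \ge\ 2^{-\rho}\,\E F\cdot\E F'.\qedhere
\]
\end{proof}

Theorem~\ref{thm:mix} is an inequality of reverse hypercontractive type
(compare~\cite{MOS13}). For $\ell\ge t$, its rank bound is optimal up to a factor
$O(\sqrt{\log t})$. Indeed, consider the matrices whose top left $h\times h$
block is zero, and those where this block is the identity. Both sets have density
$2^{-h^2}$, and every difference between them has rank at least $h$. We may take
$h=\lfloor\sqrt{2t}\rfloor$.

\section{Reduction from 3-Lin to Induced Subgraphs of a Fixed Graph}
\label{sec:reduction}

We choose the constants in the following order. Let $f$ be a large integer, and
put
\[
t=f^2,\qquad q=t+2f,\qquad\delta=4\cdot2^{-t},\qquad
\gamma=\frac{2^{-2t-\rho}}{(4fq)^2},
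\]
with $\rho$ as in~\eqref{eq:rho}. Choose $s$ with $c_0^s<2^{-2t}/q$. Next let $B$
be sufficiently large, and put $K=sB$. In this section, $o(1)$ denotes a quantity
that tends to zero as $B\to\infty$ for fixed $f$ and $s$, uniformly over all
3-Lin systems. Finally, put
\[
\eta=(\delta/2)^q/K .
\]
Fix the left-hand sides $\cE$. We call $z\in\F^{\cE}$ a \emph{Yes-vector} if
$(\cE,z)$ has value at least $1-\eta$, and a \emph{No-vector} if it has value at
most $3/4$.

\subsection{The test}\label{subsec:test}

Let $X=(\F^3)^K$, and let $\cM=\F^{t\times K}$. The rows of $M\in\cM$ are denoted
by $M_{ij}$ for $(i,j)\in[f]^2$. Let $\iota:\F^K\to X$ repeat each bit three
times.

Consider a tuple $U=(e^1,\ldots,e^K)\in\cE^K$. The vector $z_U\in\F^K$ lists its
right-hand sides. For $x\in\F^N$, the vector $x_U\in X$ lists the values of its
$3K$ variables. We say that $\beta\in X$ \emph{satisfies} $U$ if the $c$-th
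triple of $\beta$ has sum $z_{e^c}$ for every $c$. Equivalently,
\begin{equation}\label{eq:sat}
\ip{\beta,\iota(h)}=\ip{h,z_U}\qquad\text{for all }h\in\F^K .
\end{equation}
Each $y\in X$ defines a vector $y^U\in\F^N$ by $\ip{y^U,x}=\ip{y,x_U}$ for all
$x$.

\paragraph{Questions and answers.}
Let $P=\{1,\ldots,f\}\cup\{1',\ldots,f'\}\cup[f]^2$ be a set of $q$
\emph{positions}.
\begin{itemize}
\item A \emph{question} is a tuple
$\omega=(U,M,y_1,\ldots,y_f,y_{1'},\ldots,y_{f'})\in\cE^K\times\cM\times X^{2f}$.
Let $\Omega$ be the set of questions, and let $n_0=|\Omega|$. For
$(i,j)\in[f]^2$ we put
\[
y_{ij}=y_i+y_{j'}+\iota(M_{ij}).
\]
At position $p\in P$, the question reads the \emph{location}
$(p,y_p^U)\in P\times\F^N$.

\item An \emph{answer} is a vector $a\in\F^P$. Its \emph{syndrome}
$\syn(a)\in\F^t$ has the entries $a_i+a_{j'}+a_{ij}$. The answer is \emph{valid}
for $\omega$ and $z$ if $\syn(a)=Mz_U$. Each syndrome belongs to exactly $2^{2f}$
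answers.

\item A \emph{labeling} $S$ for $z$ assigns a valid answer to each question in
some set $\dom S\subseteq\Omega$. A \emph{proof} $\pi$ assigns a bit to each
location, and $\pi(\omega)$ denotes the answer that $\omega$ reads from it.
\end{itemize}

Fix $p\in P$. A question is determined by $U$, $M$, the vector $y=y_p$, and a
list $w\in X^{2f-1}$. This list contains all of
$y_1,\ldots,y_f,y_{1'},\ldots,y_{f'}$ except one: we omit $y_i$ if $p=i$ or
$p=(i,j)$, and we omit $y_{j'}$ if $p=j'$. This defines a bijection
$(U,M,y,w)\mapsto\omega_p(U,M,y,w)$ onto $\Omega$.

\paragraph{Shortened tuples.}
Let $\Gamma=(J,\sigma)$, where $J$ is a random transversal and $\sigma:J\to[3]$
is uniform. Choose $U\in\cE^K$ uniformly and independently of $\Gamma$. The
\emph{shortened tuple} $V$ consists of $J$, the equations $e^c$ for $c\notin J$,
and the variables $e^c_{\sigma(c)}$ for $c\in J$. Let
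\[
X_J=(\F^3)^{[K]\setminus J}\times\F^J,\qquad
\cM_J=\{M\in\cM\mid\text{the columns of $M$ in $J$ are zero}\}.
\]
For $u\in X_J$, define $u^\sigma\in X$ as follows. Keep the triples outside $J$.
For $c\in J$, put the bit $u_c$ into slot $\sigma(c)$ and zeros into the other
two slots. The vector $(u^\sigma)^U$ depends only on $V$ and $u$.

Apply Lemma~\ref{lem:cover} with $\Sigma=\F^3\times\F^t$ and $L=2^{t+3}$. For
uniform $u\in X_J$ and $M\in\cM_J$, it shows that
\begin{equation}\label{eq:close}
(u^\sigma,M)\text{ is within total variation distance $o(1)$ of uniform on }
X\times\cM .
\end{equation}

\paragraph{Consistency checks.}
We define a distribution $\cD$ on triples $(p,\omega,\omega')$.
\begin{enumerate}
\item Sample $V$. Given $V$, sample $(U,\Gamma)$ and $(U',\Gamma')$ independently
from the conditional distribution. They have the same set $J$.
\item Sample $p\in P$, $u\in X_J$, $M\in\cM_J$ and $w,w'\in X^{2f-1}$ uniformly.
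\item Sample $Z\in\cM_J$ by Theorem~\ref{thm:mix} with $\ell=K-s$, and put
$M'=M+Z$.
\item Output $p$, $\omega=\omega_p(U,M,u^\sigma,w)$ and
$\omega'=\omega_p(U',M',u^{\sigma'},w')$.
\end{enumerate}
This distribution does not depend on $z$. It has three further properties.
\begin{itemize}
\item[(D1)] The questions $\omega$ and $\omega'$ read the same location at
position $p$.
\item[(D2)] The column space of $M+M'$ has dimension at most $\rho$, and it
contains $Mz_U+M'z_{U'}$ for every $z$. Indeed, $U$ and $U'$ agree outside $J$,
so this vector equals $Zz_U$.
\item[(D3)] The questions $\omega$ and $\omega'$ have the same distribution,
which is $o(1)$-close to uniform by~\eqref{eq:close}. Moreover,
$\Pr[\omega=\omega']\le|X|^{-1}=o(1)$, because $w'$ is uniform and independent of
everything else.
\end{itemize}
A triple $(p,\omega,\omega')$ is a \emph{conflict} of a labeling $S$ if
$\omega,\omega'\in\dom S$ and $S(\omega)_p\neq S(\omega')_p$.

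\subsection{The completeness}

\begin{lemma}\label{lem:complete}
Let $x\in\F^N$. There are $2^{2f}$ proofs $\pi_\xi$ with the following property.
If $x$ satisfies all equations of a question $\omega$, then the answers
$\pi_\xi(\omega)$ are exactly the $2^{2f}$ valid answers for $\omega$.
\end{lemma}

\begin{proof}
For each $\xi\in\F^P$ with $\syn(\xi)=0$, let $\pi_\xi(p,v)=\ip{v,x}+\xi_p$. The
$(i,j)$ entry of $\syn(\pi_\xi(\omega))$ is $\ip{\iota(M_{ij}),x_U}$, which equals
$\ip{M_{ij},z_U}$ by~\eqref{eq:sat}. So all these answers are valid, and they are
distinct.
\end{proof}

\subsection{The soundness}

\begin{lemma}\label{lem:sound}
Let $z$ be a No-vector, and let $S$ be a labeling for $z$ with
$|\dom S|\ge\delta n_0$. Then a triple drawn from $\cD$ is a conflict of $S$ with
probability at least $\gamma$.
\end{lemma}

\begin{proof}
Suppose that the probability is less than $\gamma$. For $b\in\F$ define
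\begin{align*}
F^b_{U,p,y}(M)&=\Pr_w\big[\omega=\omega_p(U,M,y,w)\in\dom S
\text{ and }S(\omega)_p=b\big]&&(M\in\cM),\\
F^b_{V,p,u}(M)&=\E_{(U,\Gamma)\mid V}F^b_{U,p,u^\sigma}(M)&&(M\in\cM_J).
\end{align*}
Let $\mu^b=\mu^b(V,p,u)$ be the mean of $F^b_{V,p,u}$ on $\cM_J$, and put
$\mu=\min\{\mu^0,\mu^1\}$. The \emph{majority vote} $g_{V,p}(u)$ is a bit $b$
that maximizes $\mu^b$.

\begin{claim}\label{cl:minority}
$\E_{V,p,u}\mu\le2^{-t}/(2fq)$.
\end{claim}

\begin{proof}[Proof of the claim]
Given $V,p,u,M,Z$, the two questions of $\cD$ are independent. So, by
Theorem~\ref{thm:mix},
\[
\gamma>\E_{V,p,u}\ \E_{M,Z}F^0_{V,p,u}(M)F^1_{V,p,u}(M+Z)
\ge2^{-\rho}\,\E\big[\mu^2\,\one[\mu\ge2^{-2t}]\big].
\]
By the Cauchy--Schwarz inequality, $\E\mu\le2^{-2t}+\sqrt{2^\rho\gamma}$. For
large $f$, each of the two terms is at most $2^{-t}/(4fq)$.
\end{proof}

We transfer the majority vote to $U$. Define $H_{U,p}:X\to[-1,1]$ by
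\[
H_{U,p}(y)=\E_{\Gamma,u}\big[(-1)^{g_{V,p}(u)}\bigm|u^\sigma=y\big],
\]
where $V$ is determined by $U$ and $\Gamma$. If the condition has probability
zero, the value is $0$. For $\omega\in\dom S$ put
\[
\err_p(\omega)=\frac{1-(-1)^{S(\omega)_p}H_{U,p}(y_p)}2\in[0,1],
\]
and put $\err_p(\omega)=0$ for all other questions.

\begin{claim}\label{cl:err}
For uniform $p\in P$ and $\omega\in\Omega$, we have
$\E\err_p(\omega)\le2^{-t}/(2fq)+o(1)$.
\end{claim}

\begin{proof}[Proof of the claim]
Write $g=g_{V,p}(u)$. By the definition of the majority vote,
\begin{equation}\label{eq:mu}
\E\mu=\E_{U,\Gamma,p,u}\ \E_{M\in\cM_J}F^{1+g}_{U,p,u^\sigma}(M).
\end{equation}
We first replace $\cM_J$ by $\cM$. For fixed $U,p,y$, Lemma~\ref{lem:cover} with
$\Sigma=\F^t$ and $L=2^t$ gives
\[
\E_J\sum_{b\in\F}\Big|\E_{M\in\cM_J}F^b_{U,p,y}(M)-\E_{M\in\cM}F^b_{U,p,y}(M)\Big|
\le2s\sqrt{2^t/B}.
\]
For every fixed $\Gamma$, the density of $u^\sigma$ on $X$ is at most $4^s$.
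Hence the replacement changes~\eqref{eq:mu} by at most
$4^s\cdot2s\sqrt{2^t/B}=o(1)$.

After the replacement, $M$ is independent of $(\Gamma,u)$. Conditioned on $U$,
$p$ and $u^\sigma=y$, the bit $g$ differs from a given bit $b$ with probability
$(1-(-1)^bH_{U,p}(y))/2$. So the new expression equals
\[
\E_{U,\Gamma,p,u}\ \E_{M\in\cM,\,w}\err_p\big(\omega_p(U,M,u^\sigma,w)\big).
\]
By~\eqref{eq:close}, replacing $u^\sigma$ by a uniform $y\in X$ changes this by
$o(1)$, and it makes the question uniform. Now apply Claim~\ref{cl:minority}.
\end{proof}

For each $U$, choose $p_U\in P$ and a vector $\beta_U$ satisfying $U$ so as to
maximize $|\widehat H_{U,p_U}(\beta_U)|$.

\begin{claim}\label{cl:fourier}
$\E_U|\widehat H_{U,p_U}(\beta_U)|\ge2\cdot2^{-t}$.
\end{claim}

\begin{proof}[Proof of the claim]
Consider
\[
\Phi(\omega)=\prod_{(i,j)\in[f]^2}
\frac{1+(-1)^{\ip{M_{ij},z_U}}H_{U,i}(y_i)H_{U,j'}(y_{j'})H_{U,ij}(y_{ij})}2
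\ \in[0,1].
\]
Let $\omega\in\dom S$. Since $S(\omega)$ is valid, the $(i,j)$ factor equals
\[
\frac{1+(1-2\err_i)(1-2\err_{j'})(1-2\err_{ij})}2
\ \ge\ 1-\err_i-\err_{j'}-\err_{ij}.
\]
The inequality holds because the left side is the probability that an even number
occur among three independent events with these probabilities. Thus
$\Phi(\omega)\ge1-f\sum_p\err_p(\omega)$ on $\dom S$. By Claim~\ref{cl:err},
\begin{equation}\label{eq:philower}
\E\Phi\ \ge\ \delta-2^{-t}/2-o(1)\ \ge\ 3\cdot2^{-t}.
\end{equation}

For an upper bound, fix $U$ and expand $\Phi$ as an average of $2^t$ products,
one for each subset of $[f]^2$. The empty subset contributes $2^{-t}$. For a
nonempty subset, pick a member $(i,j)$, and fix all variables except $y_i$,
$y_{j'}$ and $h=M_{ij}$. Each factor that belongs to another pair is independent
of $h$ and involves at most one of $y_i$ and $y_{j'}$. So, for some
$\psi,\psi':X\to[-1,1]$, the expectation of the product is
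\begin{multline*}
\E\,\psi(y_i)\,\psi'(y_{j'})\,(-1)^{\ip{h,z_U}}
H_{U,ij}\big(y_i+y_{j'}+\iota(h)\big)\\
=\sum_{\beta\text{ satisfies }U}
\widehat\psi(\beta)\,\widehat{\psi'}(\beta)\,\widehat H_{U,ij}(\beta),
\end{multline*}
where we used~\eqref{eq:sat}. By the Cauchy--Schwarz inequality and Parseval's
identity, this is at most $|\widehat H_{U,p_U}(\beta_U)|$. Therefore
$\E\Phi\le2^{-t}+\E_U|\widehat H_{U,p_U}(\beta_U)|$, and~\eqref{eq:philower}
finishes the proof.
\end{proof}

It remains to extract a strategy for the repeated game. Let
$\widetilde g_{V,p}=(-1)^{g_{V,p}}$. For $\beta\in X$, let $\beta|_\Gamma\in X_J$
keep the triples outside $J$, and the bit in slot $\sigma(c)$ for each $c\in J$.
Then $\ip{\beta,u^\sigma}=\ip{\beta|_\Gamma,u}$. By~\eqref{eq:close}, for all
$U,p,\beta$,
\[
\widehat H_{U,p}(\beta)
=\E_{\Gamma,u}H_{U,p}(u^\sigma)(-1)^{\ip{\beta,u^\sigma}}\pm o(1)
=\E_\Gamma\widehat{\widetilde g}_{V,p}(\beta|_\Gamma)\pm o(1).
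\]
Together with Claim~\ref{cl:fourier}, this gives
\begin{equation}\label{eq:decode}
\E_{U,\Gamma}\big|\widehat{\widetilde g}_{V,p_U}(\beta_U|_\Gamma)\big|\ge2^{-t}.
\end{equation}

In the $s$-fold equation game, the provers use shared randomness to sample $J$
and the equations $e^c$ for $c\notin J$. They place their $s$ questions at the
coordinates in $J$. The first prover now knows $U$, and the second knows $V$. The
first returns the triples of $\beta_U$ at the coordinates in $J$, which satisfy
the corresponding equations. The second picks a uniform $p\in P$, samples
$\beta'\in X_J$ with probability $\widehat{\widetilde g}_{V,p}(\beta')^2$, and
returns $(\beta'_c)_{c\in J}$. They win whenever $\beta'=\beta_U|_\Gamma$.
By~\eqref{eq:decode}, this happens with probability at least
\[
\frac1q\,\E_{U,\Gamma}\widehat{\widetilde g}_{V,p_U}(\beta_U|_\Gamma)^2
\ \ge\ \frac{2^{-2t}}q\ >\ c_0^s,
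\]
which contradicts Theorem~\ref{thm:raz}.
\end{proof}

\subsection{A graph of bounded degree}

\begin{lemma}\label{lem:sparse}
There is a graph $G$ on $\Omega\times\F^P$ that does not depend on $z$ and has
maximum degree at most $2^{t+O(\rho)}$, such that the sets
\[
W_z=\{(\omega,a)\mid a\text{ is valid for $\omega$ and $z$}\}
\]
satisfy the following conditions.
\begin{enumerate}
\item {\bf Completeness.} If $z$ is a Yes-vector, then $\alpha(G[W_z])\ge n_0/2$.
\item {\bf Soundness.} If $z$ is a No-vector, then $\alpha(G[W_z])<\delta n_0$.
\end{enumerate}
The constant in $O(\rho)$ is absolute.
\end{lemma}

\begin{proof}
Let
\[
D=32q\delta/\gamma=2^{11}f^2q^3\,2^{t+\rho},
\]
and draw $m=Dn_0$ independent samples from $\cD$. \emph{Discard} a sample
$(p,\omega,\omega')$ if $\omega=\omega'$, or if $\omega$ or $\omega'$ occurs in
more than $25D$ of the $m$ samples. Put $n_1=\lceil\delta n_0\rceil$.

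\begin{claim}\label{cl:sample}
With positive probability, both of the following hold.
\begin{enumerate}
\item[(a)] For every No-vector $z$ and every labeling $S$ for $z$ with
$|\dom S|=n_1$, at least $\gamma m/2$ samples are conflicts of $S$.
\item[(b)] Fewer than $\gamma m/2$ samples are discarded.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
By Lemma~\ref{lem:sound} and the Chernoff bound, a fixed pair $(z,S)$
violates~(a) with probability at most $e^{-\gamma m/8}=e^{-4q\delta n_0}$. We
have $|\cE|\le\delta n_0\le n_1\le2\delta n_0$. Hence the number of such pairs is
at most
\[
2^{|\cE|}\,(e/\delta)^{n_1}\,2^{2fn_1}\le2^{(q+1)n_1}\le2^{2(q+1)\delta n_0}.
\]
So (a) fails with probability at most $e^{-q\delta n_0}\le1/4$.

Call a question \emph{popular} if it is the question $\omega$ of $\cD$ with
probability more than $2/n_0$. By (D3), a sample contains a popular question, or
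has $\omega=\omega'$, with probability $o(1)$. Condition on a sample for which
neither happens. For each of its two questions, the number of other samples that
contain this question is binomial with mean at most $4D$. It reaches $24D$ with
probability at most $2^{-24D}$. Thus a sample is discarded with probability at
most $o(1)+2\cdot2^{-24D}\le\gamma/8$. By Markov's inequality, (b) fails with
probability at most $1/4$.
\end{proof}

Fix samples as in the claim. The graph $G$ has two kinds of edges.
\begin{itemize}
\item[(G1)] The vertices $(\omega,a)$ and $(\omega,a')$ are adjacent if $a\ne a'$
and $\syn(a)=\syn(a')$.
\item[(G2)] Let $(p,\omega,\omega')$ be a sample that is not discarded, with
matrices $M$ and $M'$. The vertices $(\omega,a)$ and $(\omega',a')$ are adjacent
if $a_p\neq a'_p$ and $\syn(a)+\syn(a')$ lies in the column space of $M+M'$.
\end{itemize}
By (D2), one sample gives a vertex at most $2^{\rho+2f}$ neighbors. Since
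$f\le\rho$, the maximum degree is at most
\[
2^{2f}+25D\cdot2^{\rho+2f}\le2^{t+O(\rho)}.
\]

Let $z$ be a Yes-vector, and let $x$ be an optimal assignment. It satisfies all
equations of at least $(1-\eta K)n_0\ge n_0/2$ questions. Take one proof $\pi$
from Lemma~\ref{lem:complete}. For these questions, the vertices
$(\omega,\pi(\omega))$ lie in $W_z$, and they are independent by (D1).

Let $z$ be a No-vector, and suppose that $W_z$ contains an independent set of
size $n_1$. By (G1), this set contains at most one answer for each question, so
it is a labeling. By Claim~\ref{cl:sample}, some sample that is not discarded is
a conflict of this labeling. Both answers in this conflict are valid. By (D2),
the sum of their syndromes lies in the column space of $M+M'$. Hence (G2) joins
them, a contradiction.
\end{proof}

\subsection{A graph with a polynomial gap}

Let $T=\lceil\log n_0\rceil$. Note that $T\ge tK$ is large compared with $q$.

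\begin{lemma}\label{lem:product}
There is a graph $G$ with $n=2^{(2t+2f-2)T}$ vertices that does not depend on
$z$, and there are sets $W_z\subseteq V(G)$ of size $2^{(t+2f-2)T}$, satisfying
the following conditions.
\begin{enumerate}
\item {\bf Completeness.} If $z$ is a Yes-vector, then
$\chi(G[W_z])\le2^{(2f+4)T}$.
\item {\bf Soundness.} If $z$ is a No-vector, then $\alpha(G[W_z])<2^{3T}$.
\end{enumerate}
Given advice of length $n^{O(1)}$ that does not depend on $z$, the set $W_z$ is
computable from $z$ in time $n^{O(1)}$.
\end{lemma}

\begin{proof}
Let $m=\delta^{-T}=2^{(t-2)T}$ and $b=2^{3T}$. Draw $m$ independent uniform
samples $(\omega_{i,1},\ldots,\omega_{i,T})\in\Omega^T$, for $i\in[m]$. We
restrict all proofs to the at most $qn_0$ locations that are read by some
question.

\begin{claim}\label{cl:tuples}
With positive probability, both of the following hold.
\begin{enumerate}
\item[(a)] For every No-vector $z$ and all proofs $\pi_1,\ldots,\pi_T$, there are
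fewer than $b$ indices $i$ such that $\pi_\tau(\omega_{i,\tau})$ is valid for
every $\tau\in[T]$.
\item[(b)] For every $\cE'\subseteq\cE$ with $|\cE'|\le\eta|\cE|$, fewer than $b$
samples have more than $T/q$ questions that contain an equation of $\cE'$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
By (D1), the valid answers read from one proof form a labeling without conflicts.
By Lemma~\ref{lem:sound}, there are fewer than $\delta n_0$ of them. So a sample
is counted in (a) with probability at most $\delta^T$. A sample is counted in (b)
with probability at most $2^T(\eta K)^{T/q}=\delta^T$. In both cases the count is
binomial with mean at most $1$, and it reaches $b$ with probability at most
$2^{-b}$. The number of events is at most $2\cdot2^{|\cE|+Tqn_0}$. This is less
than $2^b$, because $|\cE|\le n_0\le2^T$.
\end{proof}

Fix samples as in the claim; they form the advice. The vertices of $G$ are the
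tuples $(i,a_1,\ldots,a_T)$ with $i\in[m]$ and $a_\tau\in\F^P$. There are
$m2^{qT}=n$ of them. In coordinate $\tau$, such a vertex assigns the bits of
$a_\tau$ to the $q$ distinct locations read by $\omega_{i,\tau}$. Two vertices
are adjacent if, in some coordinate, they assign different bits to the same
location. In particular, distinct vertices with the same index $i$ are adjacent.
A set of vertices is independent if and only if all its members agree with a
common tuple of proofs $(\pi_1,\ldots,\pi_T)$.

Let $W_z$ consist of the vertices all of whose $T$ answers are valid. Then
$|W_z|=m2^{2fT}$, and the soundness follows from Claim~\ref{cl:tuples}(a).

For the completeness, let $x$ be an optimal assignment, and let $\cE'$ be the set
of equations that it violates. Fewer than $b2^{2fT}=2^{(2f+3)T}$ vertices of
$W_z$ belong to the samples counted in Claim~\ref{cl:tuples}(b). We give each of
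them its own color.

To color the other vertices, choose proofs $\pi_1,\ldots,\pi_T$ independently.
With probability $1/2$, the proof $\pi_\tau$ is a uniformly chosen proof from
Lemma~\ref{lem:complete}. Otherwise it is a uniformly random function on the
locations. Consider a vertex of $W_z$ that is still uncolored. If its $\tau$-th
question avoids $\cE'$, then it agrees with $\pi_\tau$ with probability at least
$2^{-2f-1}$. In each of the at most $T/q$ other coordinates, it agrees with
probability at least $2^{-q-1}$. So it agrees with the whole tuple with
probability at least $2^{-(2f+2)T}$.

Consequently, $\lfloor2^{(2f+2)T}\ln n\rfloor+1$ independent random tuples leave
less than one vertex uncovered in expectation, and some choice of them covers all
vertices. Each tuple defines an independent set. In total we use at most
\[
2^{(2f+3)T}+2^{(2f+2)T}\ln n+1\le2^{(2f+4)T}
\]
colors.
\end{proof}

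\section{Approximation Lower Bounds with Preprocessing}\label{sec:lower}

We now combine Lemmas~\ref{lem:sparse} and~\ref{lem:product} with
Theorem~\ref{thm:abh}. For a constant $f$, the parameters $K$ and $\eta$ are
constants, and $n_0=O(|\cE|^K)$. Since $\eta\le1/4$, Theorem~\ref{thm:abh} maps
satisfiable formulas to Yes-vectors and unsatisfiable formulas to No-vectors. All
formulas of length $k$ share the same $\cE$, and hence the same graph.

\begin{theorem}\label{thm:general}
For every $\epsilon>0$ and every $k$, there are a graph $G_k$ with $n=k^{O(1)}$
vertices and a circuit of size $k^{O(1)}$ that maps each 3CNF formula $\varphi$
of length $k$ to a set $W\subseteq V(G_k)$ with $|W|\ge\sqrt n$, such that:
\begin{enumerate}
\item[(R1)] If $\varphi$ is satisfiable, then $\chi(G_k[W])\le n^\epsilon$.
\item[(R2)] If $\varphi$ is unsatisfiable, then $\alpha(G_k[W])\le n^\epsilon$.
\end{enumerate}
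Consequently, unless $\NP\subseteq\Ppoly$, for no $\epsilon>0$ does an algorithm
with preprocessing approximate $\alpha(G[W])$, or $\chi(G[W])$, within
$n^{1/2-\epsilon}$.
\end{theorem}

\begin{proof}
Choose $f$ so large that $2f+4\le\epsilon(2f^2+2f-2)$, and apply
Lemma~\ref{lem:product}. The graph has polynomial size because $2^T\le2n_0$. We
have $|W|\ge\sqrt n$ because $2(t+2f-2)\ge2t+2f-2$. This proves the first part.

For the second part, apply the first with $\epsilon/3$. Since
$\alpha(G_k[W])\cdot\chi(G_k[W])\ge|W|$, a satisfiable formula gives
$\alpha(G_k[W])\ge n^{1/2-\epsilon/3}$, and an unsatisfiable one gives
$\chi(G_k[W])\ge n^{1/2-\epsilon/3}$. So each of the two quantities has a gap of
$n^{1/2-2\epsilon/3}$ between the two cases, and an approximation within
$n^{1/2-\epsilon}$ tells them apart. The graph $G_k$ and its advice depend only
on $k$. Building them into the circuit gives polynomial-size circuits for 3SAT.
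\end{proof}

By Lemma~\ref{lem:upper}, the exponent $1/2$ is optimal for both problems.

\begin{theorem}\label{thm:degree}
There is an absolute constant $C$ such that the following holds for every
sufficiently large constant $\Delta$. Unless $\NP\subseteq\Ppoly$, no algorithm
with preprocessing approximates $\alpha(G[W])$ within
\[
\Delta\big/2^{C\sqrt{\log\Delta\log\log\Delta}}
\]
on graphs $G$ of maximum degree at most $\Delta$.
\end{theorem}

\begin{proof}
By~\eqref{eq:rho}, the graph of Lemma~\ref{lem:sparse} has maximum degree at most
$2^{t+C'\sqrt{t\log t}}$ for an absolute constant $C'$. Take the largest $f$ for
which this bound, with $t=f^2$, is at most $\Delta$. Consecutive squares differ
by $O(\sqrt t)$, so
\[
t\ge\log\Delta-O\big(\sqrt{\log\Delta\log\log\Delta}\big).
\]
The graph has $2^qn_0$ vertices, which is polynomial in the length of the
formula, and $W_z$ is computable from $z$ in polynomial time. The gap between the
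two cases of Lemma~\ref{lem:sparse} is larger than $1/(2\delta)=2^{t-3}$. For a
suitable $C$, this exceeds the stated ratio. As before, an approximation
algorithm with preprocessing would give polynomial-size circuits for 3SAT.
\end{proof}

Finally, we record the consequence for the setting of~\cite{FJ14}. There a
monotone submodular valuation $v$ on $n$ items is preprocessed. A \emph{demand
query} assigns prices to the items and asks for a set $A$ that maximizes the
profit, which is $v(A)$ minus the price of $A$.

\begin{corollary}
Let $\epsilon>0$. Unless $\NP\subseteq\Ppoly$, the maximum profit of a demand
query cannot be approximated within $n^{1/2-\epsilon}$ with preprocessing, even
for explicitly given coverage valuations.
\end{corollary}

\begin{proof}
We use the standard reduction from independent set. Let $v(A)$ be $|A|$ plus the
number of edges of $G$ with an endpoint in $A$. This is a coverage function that
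depends only on $G$. Given $W$, the price of a vertex is its degree if it lies in
$W$, and its degree plus one otherwise. The profit of $A$ is then
$|A\cap W|-|E(G[A])|$. Its maximum is $\alpha(G[W])$, because deleting one
endpoint of each edge inside $A\cap W$ leaves an independent set. Now apply
Theorem~\ref{thm:general}.
\end{proof}

\section{Conclusion and Discussion}

Assuming $\NP\not\subseteq\Ppoly$, the best ratio for independent set with
preprocessing has exponent $1/2$ in the number of vertices and exponent $1$ in
the maximum degree. For the chromatic number, the exponent in the number of
vertices is also $1/2$. The factor $2^t$ spent on the versions of a question
cannot be removed from the size of the graph, but low-rank noise removes almost
all of it from the degree.

Two questions remain open. The first is whether Theorem~\ref{thm:degree} can be
improved to $\Delta/\mathrm{polylog}\,\Delta$, as is known without preprocessing.
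By the example after Theorem~\ref{thm:mix}, a better choice of low-rank noise
cannot by itself reduce our loss below $2^{\Omega(\sqrt{\log\Delta})}$. The second
concerns degrees $\Delta=n^c$ with $0<c<1$. Our sparse construction has
polynomial size only for constant $t$, and we do not know the optimal ratio in
this intermediate range.

\end{document}
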